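\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sing}{Sing}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\PD}{\check{\mathbb P}^5}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\II}{{\mathcal I}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cS}{{\mathcal S}}
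\newcommand{\fM}{{\mathfrak M}}
\newcommand{\fP}{{\mathfrak P}}
\newcommand{\fG}{{\mathfrak G}}
\newcommand{\bB}{{\mathbf B}}
\newcommand{\bF}{{\mathbf F}}
\newcommand{\bJ}{{\mathbf J}}
\newcommand{\tM}{\widetilde M}
\newcommand{\tN}{\widetilde N}
\newcommand{\tS}{\widetilde\Sigma}
\newcommand{\oM}{\overline M}
\newcommand{\lra}{\longrightarrow}

\title[Pfaffian sheaves on the cubic fourfold]
{Pfaffian sheaves on the cubic fourfold and their symplectic compactification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Y$ be any smooth cubic fourfold. The moduli space of Pfaffian
representations of all hyperplane sections of $Y$, singular ones included,
is shown to be the complement of a relatively ample divisor in a projective
symplectic 10-fold with a Lagrangian fibration. A resolution of this 10-fold
is obtained explicitly from the Li--Pertusi--Zhao manifold, by one Mukai flop
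for each plane in $Y$ and one further Mukai flop. It follows that a fiber of a
hyperk\"ahler compactification of the intermediate Jacobian fibration, twisted
or not, is irreducible exactly when the hyperplane section is $\QQ$-factorial.
\end{abstract}
\maketitle

\section*{Introduction}

The model for this paper is Mukai's moduli space \cite{Mu} of sheaves
supported on the curves of a linear system on a K3 surface. It is projective
and symplectic, and it is fibered in Lagrangian subvarieties. Each fiber,
singular or not, is described by sheaves on the corresponding curve.

Markushevich and Tikhomirov \cite{MT} found a counterpart on a smooth complex
cubic fourfold $Y\subset\PP^5$. Their space $\fM_Y$ lies over the set
$U\subset\PD$ of smooth hyperplane sections and parametrizes rank 2 bundles
with $c_1=0$, $c_2=2$ on these sections. The Yoneda pairing is a nondegenerate
2-form on $\fM_Y$ for which the fibers are Lagrangian, and $\fM_Y$ is open in a
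torsor $\bJ^c$ under the relative intermediate Jacobian $\bJ\to U$. The form
is closed by Kuznetsov--Markushevich \cite{KM}.

Hyperk\"ahler compactifications of $\bJ$ and $\bJ^c$ were built from Prym
varieties by Laza--Sacc\`a--Voisin \cite{LSV} and Voisin \cite{Vo} for general
$Y$. Bottini \cite{Bo} gave a modular construction, again for general $Y$.
Dutta--Marquand \cite{DM} extended the Prym construction to the cubics with no
plane, no cubic scroll and no hyperplane section having a singularity of
corank 3. For arbitrary $Y$, compactifications exist by Sacc\`a \cite{Sa} and
by Li--Pertusi--Zhao \cite{LPZ}, but they come from the minimal model program,
which does not describe their singular fibers. The paper \cite{LPZ} is the
closest to ours, and we use its main theorems. It embeds $\fM_Y$ in a
hyperk\"ahler resolution $\tM$ of a Bridgeland moduli space, on which the
fibration is only a rational map. The idea of flopping the locus of conics
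also comes from there \cite[Example 6.8]{LPZ}.

We extend the theorem of \cite{MT} over the whole of $\PD$, for every smooth
$Y$. Let $\fP\supset\fM_Y$ be the moduli space of cokernels of Pfaffian
representations of all hyperplane sections. Theorem \ref{main} says that
\emph{$\fP$ is the complement of a relatively ample prime divisor $\Theta$ in
a projective symplectic variety $N$ with a Lagrangian fibration $N\to\PD$.}
The variety $N$ is smooth apart from finitely many points, which correspond to
the linear determinantal representations of hyperplane sections. It has a small
resolution, obtained from $\tM$ by flopping one $\PP^5$ for each plane in $Y$,
and then a $\PP^3$-bundle over the variety of lines. The divisor $\Theta$ is
described in terms of lines, and it contains the Fano scheme of every
hyperplane section.

This description gives control of the fibers. Theorem \ref{irred} says that
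\emph{in any hyperk\"ahler compactification of $\bJ$ or $\bJ^c$, the fiber over
$H$ is irreducible if and only if $Y\cap H$ is $\QQ$-factorial.} The necessity
is due to Brosnan \cite{Br}. In particular, all fibers are irreducible when $Y$
contains no plane and no cubic scroll. This was known only in the absence of
singularities of corank 3 \cite{DM,MV}, which is a genuine further restriction
\cite{MV2}.

In Section 1, we carry Druel's classification \cite{Dr} of semistable sheaves
over to cubic threefolds with isolated singularities. Pfaffian representations
of singular cubics were studied earlier by Comaschi \cite{Co} and by
B\"ohning--von Bothmer--Buhr \cite{BBB}; the latter proposed them as a tool for
degenerating intermediate Jacobians. Section 2 gives the local structure of
$\fP$ and some facts on conics.

In Section 3, we identify $\fP$ with an explicit open set in a small
contraction of the Bridgeland moduli space. Stability has to be checked only on
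the boundary of $\fP$. In Section 4, we show that the base scheme of
$\tM\dashrightarrow\PD$ is the Hilbert scheme of conics in $Y$. Section 5
removes it by flops, and Section 6 treats the fibers.

\section{Instanton sheaves on singular cubic threefolds}

Let $X\subset\PP^4$ be a cubic with isolated singularities; every hyperplane
section of $Y$ is of this kind. The hyperplane class is always denoted by $h$.
An \emph{instanton sheaf} on $X$ is a Gieseker semistable torsion free sheaf
$E$ of rank 2, with trivial determinant on the smooth locus and with
$\chi(E(k))=k(k+1)(k+2)$.

Let $S\subset X$ be a smooth hyperplane section. For a reflexive sheaf $F$ we
have $H^1(F(k))=0$ for $k\ll0$, and there are exact sequences
\begin{equation}\label{res}
0\lra F(k-1)\lra F(k)\lra F_S(k)\lra0 .
\end{equation}

\begin{lemma}\label{restr}
Let $F$ be a reflexive sheaf on $X$.

(i) If $F_S$ is trivial, then $F$ is trivial.

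(ii) If $F$ is $\mu$-semistable of rank 2 with trivial determinant and $S$ is
general, then $F_S$ is $\mu$-semistable.
\end{lemma}

\begin{proof}
(i) By (\ref{res}), $H^1(F(k))=0$ for all $k$. So the trivialization lifts to a
map $\OO_X^r\to F$. This is an isomorphism along $S$, hence off a finite set,
hence everywhere.

(ii) We use the Grauert--M\"ulich argument \cite[Sect.~3.1]{HL}, as in
Maruyama's restriction theorem. Suppose that $F_S$ has a maximal destabilizing
subsheaf $\OO_S(D)$ with $\deg D>0$. As $S$ varies, these subsheaves do not
descend to a subsheaf of $F$. Their derivative with respect to $S$ is therefore
a nonzero map $\Omega_{\PP^3}(1)|_S\to\OO_S(-2D)$. Since $\Omega_{\PP^3}(2)$ is
globally generated, $h-2D$ is effective. Its degree is odd and at most 1, so it
is a line. A line $l'$ skew to it has $2D\cdot l'=1$, which is absurd.
\end{proof}

For a smooth conic $C$, let $T_C$ be the line bundle of degree 1 on $C$. For
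smooth $X$ the next theorem is due to Druel \cite{Dr} and Beauville \cite{Be}.

\begin{theorem}\label{class}
The instanton sheaves on $X$ are the following:

(a) the cokernels of the skew-symmetric matrices
$A:\OO_{\PP^4}(-2)^6\to\OO_{\PP^4}(-1)^6$ such that $\Pf A$ is an equation
of $X$;

(b) the sheaves $E_C=\ker(H^0(T_C)\otimes\OO_X\to T_C)$, where $C\subset X$ is
a smooth conic;

(c) the extensions of $\II_{l_2/X}$ by $\II_{l_1/X}$, where $l_1,l_2\subset X$
are lines.
\end{theorem}

\begin{proof}
These sheaves have the required invariants. In case (a), $E(1)$ is an Ulrich
sheaf and so is semistable. In cases (b) and (c), semistability is immediate.
Conversely, let $E$ be an instanton sheaf, put $F=E^{\vee\vee}$, and let $S$ be
general.

\emph{Case 1: $H^0(F)\ne0$.} A section $v\neq0$ of $F$ has no divisorial zeros.
It gives an exact triple $0\to\II_{D_1}\to E\to\II_{D_2}\to0$, where
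$\II_{D_1}=E\cap\OO_Xv$. For $k\gg0$,
$$
\chi(\OO_{D_1}(k))+\chi(\OO_{D_2}(k))=2k+2,\qquad \chi(\OO_{D_1}(k))\ge k+1 .
$$
The Hilbert polynomial of a one-dimensional subscheme is at least $k+1$, with
equality only for a line. So if $\dim D_2=1$ for some $v$, we are in case (c).

Assume that $D_2$ is finite for all $v$. Then $F_S$ is an extension of $\OO_S$
by $\OO_S$, and $F=\OO_X^2$ by Lemma \ref{restr}. The sheaf $T=F/E$ has Hilbert
polynomial $2k+2$, and every $v\ne0$ generates it off a finite set. Its maximal
pure quotient $T'$ is thus generically invertible on a Cohen--Macaulay curve
$C$ of degree 2. The ratio of two independent sections is nonconstant on every
component of $C_{\rm red}$. Hence a general $v$ has a zero on each component,
at a point where $T'$ is invertible. If $n$ is the number of components,
counted with multiplicities, we get
$$
2=\chi(T)\ge\chi(T')\ge\chi(\OO_C)+n\ge1+n .
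$$
So $C$ is a smooth conic and $T=T'=T_C$. This is case (b).

\emph{Case 2: $H^0(F)=0$.} The bundle $F_S$ is $\mu$-semistable, with
$c:=c_2(F_S)\le2$ and $\chi(F_S)=\chi(F_S(-1))=2-c$. We claim that
\begin{equation}\label{vanS}
H^1(F_S(k))=0\quad\text{for }k\ne0,-1 .
\end{equation}
By duality we may take $k\ge1$. If $F_S$ has a section, it is an extension of
the ideal of a scheme of length $c\le2$ by $\OO_S$, and the claim follows. If
not, $F_S$ and $F_S(-1)$ are acyclic, so $F_S$ is 1-regular.

By (\ref{res}) and (\ref{vanS}), $H^1(F(k))=0$ for $k\le-2$ and $H^2(F(k))=0$
for $k\ge0$. Also $H^3(F(k))=H^0(F(-2-k))^\vee=0$ for $k\ge-2$. Hence
$\chi(F)\le0\le\chi(F(-2))$, whereas $\chi(F)-\chi(F(-2))=2(2-c)\ge0$.
Therefore $c=2$, the sheaves $F$ and $F(-2)$ are acyclic, and $E=F$. Using
(\ref{res}) again, we find that $E(1)$ has only $H^0$, of dimension 6, that
$E(-3)$ has only $H^3$, and that $H^{i+1}(E(-1))=H^i(E_S)$.

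Suppose that $H^0(E_S)\ne0$. Then $h^1(E(-1))=h^2(E(-1))=1$. The nonzero terms
of the Beilinson spectral sequence of $E(1)$ on $\PP^4$ are
$$
E_1^{0,0}=\OO^6,\qquad E_1^{-2,1}=E_1^{-2,2}=\Omega^2(2),\qquad
E_1^{-4,3}=\OO(-1)^6 .
$$
The differential $d_2:\Omega^2(2)\to\OO^6$ must be injective, so its cokernel
$G$ is torsion. The differential $d_4$ embeds a subsheaf of $\OO(-1)^6$ in $G$,
so this subsheaf is zero. Thus $G\subset E(1)$. On $\PP^4$ we have
$\ch G=3h+\frac12h^2+\cdots$ and $\ch E(1)=6h-3h^2+\cdots$, which contradicts
semistability.

So $E(-1)$ is acyclic too, and $E(1)$ is an Ulrich sheaf. The determinant gives
a skew-symmetric isomorphism $E\simeq E^\vee$. By \cite[Theorem B]{Be}, the
linear resolution of $E$ can then be taken skew-symmetric. This is case (a).
\end{proof}

We call the sheaves of type (a) \emph{Pfaffian}. They are the instanton sheaves
for which $E(-2)$ is acyclic.

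\section{The moduli space $\fP$ and the scheme of conics}

From now on $Y=\{f=0\}\subset\PP(V)$ is an arbitrary smooth cubic fourfold, and
$Z$ is its variety of lines. By Lemma \ref{restr}(i), the triviality of the
determinant can be tested on a smooth cubic surface, so it is an open and
closed condition in families. The instanton sheaves on the hyperplane sections
of $Y$ thus have a projective relative moduli space $p:\fG\to\PD$ \cite{Si}. We
give it the reduced structure. Let $\fP\subset\fG$ be the open set of Pfaffian
sheaves. Over $U$ it is the space $\fM_Y$ \cite{Be,Dr}.

Let $\cA\subset D^b(Y)$ be the Kuznetsov component, consisting of the $F$ such
that $F$, $F(-1)$, $F(-2)$ are acyclic. It contains the Pfaffian sheaves and
their stable factors. Its Serre functor is $[2]$. On the smooth locus of a
moduli space of stable sheaves from $\cA$, the Yoneda pairing followed by the
trace is a symplectic form $\Lambda$ \cite[Sects.~2, 4]{KM}.

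\begin{proposition}\label{local}
The space $\fP$ is an open subscheme of the moduli space $\mathcal M$ of
semistable sheaves on $Y$. It is smooth of dimension 10 at the stable points.
The other points are finite in number. They correspond to the representations
of hyperplane sections as determinants of $3\times3$ matrices of linear forms,
up to equivalence and transposition. At each of them $\fP$ has the singularity
of the cone of traceless $6\times6$ matrices of rank $\le1$.
\end{proposition}

\begin{proof}
Let $E$ be polystable and Pfaffian. If it is not stable, then $E=E_1\oplus E_2$,
where $E_1(1)$ and $E_2(1)$ are Ulrich sheaves of rank 1. They are the cokernels
of a $3\times3$ matrix $B$ and of its transpose. Conversely, every
determinantal representation gives such a point. We have $E_1\not\simeq E_2$,
because the class group of $X$ is torsion free by Lemma \ref{restr}(i).

The cubics $\Pf A+x_5q$, and likewise the cubics $\det B+x_5q$, form an
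irreducible family. So Euler characteristics may be computed for general
$A,B,q$. By \cite[Sect.~1]{MT}, $\chi(E,E)=-8$. For general $B$, the sheaf
$E_1(1)$ is the divisorial sheaf of a cubic scroll, whose self-intersection in
$Y$ is 7 \cite{Ha}. Hence $\ch E_i=\frac12\ch E\pm a$, with $a\in H^4(Y)$
primitive and $a^2=4$. This gives $\chi(E_i,E_i)=2$ and $\chi(E_1,E_2)=-6$.

So if $E$ is stable, $\mathcal M$ has a 10-dimensional tangent space at $E$.
Otherwise $\Ext^1(E,E)=\CC^6\oplus\CC^6$, with weights $\pm1$ under $\CC^*$.
The component of the Kuranishi map in $\Ext^2(E_1,E_1)=\CC$ begins with a
perfect pairing of the two summands. By the equivariant Morse lemma and Luna's
theorem, the formal germ of $\mathcal M$ is closed in that of the stated cone.
In both cases the germ of $\mathcal M$ is closed in a normal germ of dimension
10.

The scheme of pairs $(H,A)$ with $\Pf A=f|_H$ has dimension at least
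$5+75-35=45$ at every point. The skew form on a Pfaffian sheaf is unique up to
a scalar. So the skew matrices with a given cokernel are congruent, and those
with Pfaffian $f|_H$ depend on at most 35 parameters. By the local description
above, the strictly semistable points are isolated, and each accounts for at
most $35+5$ parameters. Hence $\fP$ has dimension at least 10 everywhere.

Finally, $\fP$ is proper and injective over the open set of $\mathcal M$ where
$E(-2)$ is acyclic. So the germ of $\mathcal M$ is the whole normal germ, and
$\fP\to\mathcal M$ is an open immersion.
\end{proof}

The cone has the small resolution $T^*\PP^5$. Thus $\fP$ is normal with
terminal singularities.

\begin{lemma}\label{ample}
The line bundle $p^*\OO(1)$ is ample on $\fP$. In particular, every complete
subvariety of $\fP$ is finite over $\PD$.
\end{lemma}

\begin{proof}
On the family of its hyperplanes, a family $\mathcal E$ of Pfaffian sheaves
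over a reduced base has a functorial resolution
$0\to W_1(-2)\to W_0(-1)\to\mathcal E\to0$. Its determinant divided by $f^2$
identifies $\det W_1$ with $\det W_0$. Put $\chi_k=k(k+1)(k+2)$. Modulo powers
of $p^*\OO(1)$, we get $\det H^0(\mathcal E(k))=(\det W_0)^{\chi_k/6}$. The GIT
polarization descends from a power of
$$
\det H^0(\mathcal E(n))^{\chi_m}\otimes\det H^0(\mathcal E(m))^{-\chi_n},
\qquad n\gg m\gg0 ,
$$
so on $\fP$ it is pulled back from $\PD$. Hence $\OO_\fP$ is $p$-ample.
\end{proof}

We turn to conics, and write line bundles additively. Let $\cS$ be the
tautological bundle on the Grassmannian of planes $\Pi\subset\PP^5$. Let $g$ be
its Pl\"ucker class, and $g_Z$ that of $Z$. The conics of $\PP^5$ form the
bundle of lines in $S^2\cS^\vee$, with tautological subbundle $\OO(-\xi)$. Let
$\cC$ be the subscheme of conics lying in $Y$, and $\Delta\subset\cC$ the
discriminant. Put
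$$
\bB=\{(l,\Pi)\mid l\in Z,\ l\subset\Pi\},\qquad
\bF=\{(l,H)\in Z\times\PD\mid l\subset H\}.
$$
These are dual $\PP^3$-bundles over $Z$. The cubic $Y$ contains finitely many
planes. Each such plane $\Pi$ gives a space of conics
$\PP_\Pi\simeq\PP^5$ in $\cC$, and a plane in $\bB$.

\begin{lemma}\label{conics}
(i) Outside these subvarieties, residuation identifies $\cC$ with $\bB$, and
$\xi$ with $g-g_Z$.

(ii) The scheme $\cC$ is an integral local complete intersection of dimension
7, with $\omega_\cC=-g-3\xi$. It is smooth at a general point of each
$\PP_\Pi$.

(iii) The divisor $\Delta$ is reduced and has class $3\xi+2g$. Each of its
components dominates $Z$.
\end{lemma}

\begin{proof}
Part (i) is the factorization of $f|_\Pi\ne0$ into a quadratic and a linear
form. It shows that $\dim\cC=7$. Now $\cC$ is the zero scheme of a section of
the rank 7 bundle $S^3\cS^\vee/\cS^\vee(-\xi)$, whose determinant is $9g+3\xi$.
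The ambient 14-fold has canonical class $-10g-6\xi$. This gives the first
assertion of (ii).

If $\Pi=\{y_1=y_2=y_3=0\}\subset Y$, write $f=\sum y_iQ_i$. The section is
transverse at a conic $q$ of $\Pi$ when $q$ and the $Q_i|_\Pi$ generate all
cubic forms on $\Pi$. The $Q_i|_\Pi$ have no common zero, so the quotient by
them is Gorenstein with socle in degree 3. Thus any $q$ outside their span
will do.

For each $l\in Z$, the fiber of $\bB$ is the base of the conic fibration
$\mathrm{Bl}_lY\to\PP^3$. The total space is smooth, so the discriminant is a
reduced surface. This proves (iii).
\end{proof}

For a singular conic $C=l_1+l_2$, put $T_C=\OO_{l_1}\oplus\OO_{l_2}$. We shall
need local families of the sheaves $T_C$. Near a given conic, choose
coordinates $x,y,z$ on the varying plane so that $z^2$ occurs in the equation.
Let $R$ be the scheme of triples $(\Pi,a,b)$, with $a,b\in\mathfrak{gl}_2$,
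such that the conic
\begin{equation}\label{chart}
\det(z-ax-by)=0
\end{equation}
lies in $Y$. The five coefficients of (\ref{chart}) freely generate the
conjugation invariants of $(a,b)$. So $R/\!/GL_2$ is open in $\cC$, and
$\Delta$ has the equation $\det[a,b]=0$. The cokernels of $z-ax-by$ form a flat
family of sheaves on $Y$. The cokernel is $T_C$ on the closed orbits, and is an
extension of $\OO_{l_2}$ by $\OO_{l_1}$ on the others.

\section{Relation to the Bridgeland moduli space}

Let $\pr$ be the projection to $\cA$ in the decomposition
$D^b(Y)=\langle\OO(-2),\OO(-1),\cA,\OO\rangle$. If $F$ and $F(-1)$ are acyclic,
there is an exact triangle
\begin{equation}\label{proj}
\pr F\lra F\lra R\Gamma(F(-2))\otimes\OO_Y(-1)[4].
\end{equation}
Let $T$ be a one-dimensional sheaf with $T(-1)$ acyclic. Put
$$
K_T=\ker(H^0(T)\otimes\OO_Y\to T),\qquad P_T=\pr K_T=\pr T[-1].
$$
By (\ref{proj}), the cohomology sheaves of $P_T$ are
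\begin{equation}\label{coh}
\mathcal H^{-1}=H^1(T(-2))\otimes\OO_Y(-1),\qquad \mathcal H^0=K_T .
\end{equation}
We write $P_l$ and $P_C$ when $T$ is $\OO_l$ or $T_C$. Since $\pr\OO_X=0$, we
have $\pr\II_{l/X}=P_l$ and $\pr E_C=P_C$.

\begin{lemma}\label{ext}
The map $\Ext^i(T,T')\to\Ext^i(P_T,P_{T'})$ is bijective for $i=0$ and
injective for $i=1$.
\end{lemma}

\begin{proof}
The sheaf $K_{T'}$ is acyclic and $\Ext^{\le2}(T,\OO_Y)=0$. So for $i\le1$,
$$
\Ext^i(T,T')=\Ext^{i+1}(T,K_{T'})=\Ext^i(K_T,K_{T'}).
$$
Next, $\Ext^\bullet(P_T,\OO_Y(-1))=0$, whence
$\Ext^\bullet(P_T,P_{T'})=\Ext^\bullet(P_T,K_{T'})$. It remains to apply
$\Ext^\bullet(-,K_{T'})$ to the triangle $\mathcal H^{-1}[1]\to P_T\to K_T$.
\end{proof}

We use the following known results. For $F\in\cA$, write
$\ch F=r+c\,h+\cdots$, and let $t(F)\in H^4(Y,\QQ)$ be the primitive part of
$\ch_2F$.

\smallskip
(A) The description of the Mukai lattice in \cite[Sect.~2]{AT} gives
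\begin{equation}\label{euler}
\chi(F,F)=t(F)^2-\tfrac23(r^2+3rc+3c^2).
\end{equation}
There is a stability condition $\sigma$ on $\cA$ whose central charge $\zeta$
is a nondegenerate linear function of $(r,c)$ \cite[Sect.~9]{BLMS}. The objects
$P_l$ are $\sigma$-stable, and $Z$ is the moduli space for their class
$\lambda$ \cite{LPZ2}. They have $(r,c)=(0,1)$. We normalize their phase to
be 1.

(B) If $C$ is a smooth conic in a smooth hyperplane section, then $P_C$ is
$\sigma$-stable \cite[Theorem 1.2]{LPZ}.

(C) Let $\tau$ be a generic small perturbation of $\sigma$, and $M$ the good
moduli space of $\tau$-semistable objects of class $2\lambda$. It is a normal
projective 10-fold. Its singular locus is the strictly semistable locus
$\Sigma=\Sym^2Z$. The blowup $\pi:\tM\to M$ of $\Sigma$ is a hyperk\"ahler
manifold of type OG10, whose form extends the Yoneda form
\cite[Theorem 1.1 and Sect.~3]{LPZ}. Locally $\pi$ is the resolution of
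\cite{LS}. In particular, its exceptional divisor $\tS$ is prime. The fiber
over $\{l_1,l_2\}$ is $\PP^1$ if $l_1\ne l_2$, and a smooth quadric threefold
if $l_1=l_2$. On each fiber, $\OO(-\tS)$ restricts to $\OO(2)$.

(D) Semistability is open in families. Let $\cP$ be a family of
$\sigma$-semistable objects of phase 1 over a smooth projective curve, and $q$
the projection to $Y$. Then $\operatorname{Im}\zeta(Rq_*\cP)\ge0$, and equality
forces all members to be S-equivalent \cite{BM}, \cite[Sect.~21]{BL}.
\smallskip

\begin{lemma}\label{stable}
For every smooth conic $C\subset Y$, the object $P_C$ is $\sigma$-stable of
phase 1.
\end{lemma}

\begin{proof}
Let $\Pi$ be the plane of $C$. If $\Pi\not\subset Y$, the hyperplanes tangent
to $Y$ at points of $\Pi\cap Y$ depend on at most one parameter. By Bertini, a
general hyperplane through $\Pi$ gives a smooth section, and (B) applies. The
phase is 1, because this is so near the singular conics and $\cC$ is
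irreducible.

Now let $\Pi\subset Y$. Put $A=\pr\OO_\Pi(-1)[-1]$ and
$B=\pr\OO_\Pi[-1]=\II_{\Pi/Y}$. For a line $l=\{x=0\}$ in $\Pi$, and for a
$2\times2$ matrix $\mu$ presenting $T_C$, we have triangles
$$
A\xrightarrow{\ x\ }B\lra P_l,\qquad A^2\xrightarrow{\ \mu\ }B^2\lra P_C .
$$
So $(r,c)$ is $(1,-1)$ for $A$ and $(1,0)$ for $B$. The morphism $x$ is
nonzero, since $P_l$ is indecomposable.

Let $G$ be stable of phase $\ge1$. Then $x:\Hom(G,A)\to\Hom(G,B)$ is bijective
for all lines $l\subset\Pi$ but at most one. A determinant of positive degree
vanishes on a curve, so both spaces are zero. In the same way,
$\Hom(A,G)=\Hom(B,G)=0$ for $G$ stable of phase $\le0$. Hence the stable
factors of $A$ and $B$ have phases in $(0,1)$. Now $\operatorname{Im}\zeta$ is a
multiple of $r$, necessarily a positive one. So $A$ and $B$ are stable, and in
the heart of phases $(0,1]$ stability is measured by the slope $c/r$.

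Suppose that the image of $\mu$ in this heart has rank 1. Its slope lies
between $-1$ and $0$, so the image is isomorphic to $A$ or to $B$. Then a
constant combination of the columns or of the rows of $\mu$ vanishes, which is
impossible. So the image has rank 2. The kernel has rank 0, and is zero because
$A$ is stable. Thus $P_C$ lies in the heart and has rank 0. It is therefore
semistable of phase 1.

Suppose that $P_C$ has a proper stable quotient $G$ of phase 1. Then
$(r,c)(G)=(0,1)$, and $B'=\ker(B^2\to G)$ has $(r,c)=(2,-1)$. A destabilizing
subobject of $B'$ would be a direct summand $B$ of $B^2$. In that case $G$
would be a quotient of $B$ killed by a nonzero linear form, so $G\simeq P_l$
for some $l$. This contradicts $\Hom(P_C,P_l)=\Hom(T_C,\OO_l)=0$. Hence $B'$ is
stable.

Stable objects of $\cA$ satisfy $\chi(F,F)\le2$. We have $t(B)^2=8/3$ and
$\chi(B,B)=2$. For $w=[B]-[G]$ we obtain
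$$
2\chi(w,w)=\chi(B',B')+\chi(G,G)-2\chi(B,B)\le0 .
$$
By (\ref{euler}), $t(w)^2\le2/3$. Also $t(w)\ne0$, because $t(G)^2$ is an
integer. So $h^2$ and $c_2(w)$ span a rank 2 lattice of Hodge classes of
discriminant $3t(w)^2\le2$. On a smooth cubic such a discriminant is at least 8
\cite{Ha}, a contradiction.
\end{proof}

\begin{proposition}\label{compare}
There exist a small birational morphism $M\to\oM$ to a normal projective
variety, an ample line bundle $\eta$ on $\oM$, a section
$\delta\in H^0(\eta)\otimes S^2V^\vee$, and a morphism $\gamma:\fG\to\oM$, with
the following properties.

(i) The map $\gamma$ identifies $\fP$ with $\{\delta\ne0\}$. At $E\in\fP$, the
form $\delta$ is the square of an equation of $p(E)$.

(ii) On $\fG\setminus\fP$ we have $\gamma(E)=\pr E$. The set $\{\delta=0\}$
consists of $\Sigma$ and the points $P_C$, and $M\to\oM$ is an isomorphism near
it.
\end{proposition}

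\begin{proof}
Let $W\subset\fG$ be the set of points represented by some sheaf $E$ for which
$\pr E$ is not $\tau$-semistable with the class and phase of $P_l^{\oplus2}$.
It is closed, and $\pr$ defines a morphism $\fG\setminus W\to M$. By Theorem
\ref{class} and Lemma \ref{stable}, $W\subset\fP$. So $\dim W\le5$ by Lemma
\ref{ample}.

A Pfaffian sheaf equals its projection. By (\ref{coh}), it is not an extension
of two objects $P_l$. So the sheaves of $\fP^\circ=\fP\setminus W$ are
$\tau$-stable, and in particular simple. By Proposition \ref{local},
$\fP^\circ\to M$ is an open immersion. It follows that $\fP$ is irreducible.

We claim that $M\setminus\fP^\circ$ contains no divisor. Consider the center on
$\fG$ of such a divisor. The image of $\fG\setminus\fP$ has dimension 8, so the
center lies in $W$. The volume form of $M$ generates the canonical sheaf of
$\fP^\circ$, hence that of $\fP$. Since $\fP$ is terminal, this form vanishes
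along every divisor with center in $W$. This is a contradiction.

Let $\cP$ be the universal object on the moduli stack. All stable factors have
rank 0, so the stabilizers act trivially on $\det\cP$. Hence $\det\cP$ descends
to a line bundle $\eta\boxtimes\OO_Y(2)$ on $M\times Y$. Over $\fP^\circ$ it has
a canonical section $\delta$, whose divisor is twice the support of $\cP$. By
the claim, $\delta$ extends to $M$. Moreover $\eta|_{\fP^\circ}=p^*\OO(2)$ is
ample, so $\eta$ is big.

In the situation of (D), the degree of $\eta$ on the curve is the rank of
$Rq_*\cP$. This is a fixed nonzero multiple of
$\operatorname{Im}\zeta(Rq_*\cP)$. So $\eta$ or $-\eta$ is nef, and since
$\eta$ is big, $\eta$ is nef. The base point free theorem gives a birational
contraction $M\to\oM$, on which $\eta$ descends to an ample line bundle. By
(D), each fiber lies in one S-equivalence class for $\sigma$. By (A) and Lemma
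\ref{stable}, the fibers through the points of $\Sigma$ and through the $P_C$
are single points. So the contraction is an isomorphism near these points.

For $y\in Y$, the set $\{\delta(y)\ne0\}\subset\oM$ is affine. It receives the
part of $\fP^\circ$ where $y\notin p(E)$. As $\fP$ is normal, the map to $\oM$
extends across $W$. This defines $\gamma$.

Let $T$ be $T_C$ or $\OO_{l_1}\oplus\OO_{l_2}$, and let $y$ lie outside its
support. By (\ref{coh}), the derived restriction of $\cP$ to $y$ is given near
$P_T$ by a $2\times2$ matrix $\phi_y$ of functions vanishing at $P_T$. By the
definition of the canonical section,
\begin{equation}\label{phi}
\delta(y)=\det\phi_y
\end{equation}
on the closure of $\fP^\circ$. So $\delta(P_T)=0$, and
$\gamma^{-1}\{\delta\ne0\}=\fP$. Hence $\fP\to\{\delta\ne0\}$ is proper and
birational. Its fibers lie in fibers of $p$, since $\delta$ determines $p$. By
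Lemma \ref{ample} it is finite, and so it is an isomorphism. In particular,
$M\to\oM$ is an isomorphism on $\fP^\circ$, so it is small.
\end{proof}

\section{The base scheme of the support map}

The families (\ref{chart}) define a morphism $j_0:\cC\to M$, $C\mapsto P_C$.

\begin{proposition}\label{embed}
The morphism $j_0$ lifts to a closed embedding $j:\cC\to\tM$, and
$j^*\tS=\Delta$.
\end{proposition}

\begin{proof}
Fix a conic $C$ with plane $\Pi$. Put $G=\operatorname{Aut}T_C$, which equals
$\operatorname{Aut}P_C$ by Lemma \ref{ext}. The formal germ of $M$ at $P_C$ is
the quotient by $G$ of a versal deformation space, embedded equivariantly in
$\Ext^1(P_C,P_C)$ \cite{AHR}. Take a Luna slice to the closed orbit of $R$ over
$C$. On its completion we have an equivariant classifying map $\psi$ to this
deformation space, and $\psi$ induces $j_0$.

By Lemma \ref{ext}, a vector in $\ker d\psi$ deforms $T_C$ trivially. It is
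then determined by the corresponding deformation of $\Pi$, which must contain
the support of $T_C$. If $C$ is not a double line, this support spans $\Pi$. So
$\psi$ is a closed embedding, and so is $j_0$ on formal germs. This settles the
case of a smooth conic.

Since $\Delta$ is reduced, the ideal of $\Sigma$ pulls back into the ideal of
$\Delta$. To get $j$, it suffices to find a function vanishing on $\Sigma$
which pulls back to an equation of $\Delta$.

Let $C=l_1+l_2$ with $l_1\ne l_2$. On the slice we may take $a$ diagonal with
distinct eigenvalues. Then $\Delta$ is given by $b_{12}b_{21}=0$. As $d\psi$ is
injective, there are coordinates on $\Ext^1(P_C,P_C)$, of opposite weights,
which pull back to $b_{12}$ and $b_{21}$ up to units. Their product vanishes on
direct sums, and is the required function.

Let $C=2l$, with $l=\{z=0\}$. The closed orbit is the point $(\Pi,0,0)$, and
$\Ext^1(P_C,P_C)=H^0(\NN_{l/Y})\otimes\mathfrak{gl}_2$. Let $a_0,b_0$ be the
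traceless parts of $a,b$, and put $c_0=[a_0,b_0]$. These three matrices
generate the $\mathfrak{sl}_2$-valued covariants. So the traceless part of
$\psi$ is
$$
\alpha_1\otimes a_0+\alpha_2\otimes b_0+\alpha_3\otimes c_0 ,
$$
where the $\alpha_i$ are formal functions on $\cC$ with values in
$H^0(\NN_{l/Y})$. At $C$, the vectors $\alpha_1,\alpha_2$ form a basis of
$H^0(\NN_{l/\Pi})$.

Linear forms $u,v$ on $H^0(\NN_{l/Y})$ give matrix valued functions on
$\Ext^1(P_C,P_C)$. The invariant $F_{u,v}=\det[u,v]$ vanishes on $\Sigma$. Put
$\rho=\langle u\wedge v,\alpha_1\wedge\alpha_2\rangle$. Since $c_0$
anticommutes with $a_0$ and $b_0$, we have $\psi^*[u,v]=(\rho+e)c_0$, where $e$
is a combination of $a_0$ and $b_0$. Hence
\begin{equation}\label{pluck}
j_0^*F_{u,v}=(\rho^2+\det e)\det[a,b],\qquad (\det e)(C)=0 .
\end{equation}
For suitable $u,v$ this is an equation of $\Delta$. So $j$ exists and
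$j^*\tS=\Delta$.

It remains to examine $j$ along the double lines. Those supported on $l$ form
the projective space $\PP_l=\PP H^0(\NN_{l/Y}(-1))$, which is a point or a
line. By (\ref{pluck}), the ratios of the $F_{u,v}$ at $j(C)$ are those of the
squares of the decomposable Pl\"ucker coordinates of
$H^0(\NN_{l/\Pi})\subset H^0(\NN_{l/Y})$. These squares embed the Grassmannian,
so $j|_{\PP_l}$ is an embedding. Hence $j$ is injective.

Finally, $\ker d\psi$ injects into the tangent space of $\PP_l$. Adding
$\dim\PP_l$ coordinates of $\Pi$ to $\psi$ thus gives an equivariant closed
embedding. Taking invariants, we get $\dim\ker dj_0\le\dim\PP_l$. So
$\ker dj_0$ is the tangent space of $\PP_l$, and $dj$ is injective.
\end{proof}

We identify $\cC$ with its image. The rational map $p:\tM\dashrightarrow\PD$ is
given by a line bundle $L$ and an element $s\in H^0(L)\otimes V^\vee$ without
divisorial zeros. Since $\fG$ is complete, the closure of the graph of $p$ maps
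into $(\gamma,p)(\fG)$. This has the following consequence.

\smallskip\noindent
$(*)$ \emph{At a point over $\{l_1,l_2\}\in\Sigma$, every limit value of $p$ is
a hyperplane containing $l_1$ and $l_2$.}

\begin{theorem}\label{base}
We have $\eta=2L+\tS$ on $\tM$. The zero scheme of $s$ is $\cC$, and $ds$
induces an isomorphism
$$
\NN_{\cC/\tM}\xrightarrow{\ \sim\ }\cS^\perp\otimes L\ \subset\ V^\vee\otimes L .
$$
Moreover, $\eta|_\cC=\xi+2g$ and $2L|_\cC=-2\xi$.
\end{theorem}

\begin{proof}
By Proposition \ref{compare}, $\delta=t^ms^2$ for some $m\ge1$, where $t$ is an
equation of $\tS$. So $\eta=2L+m\tS$, and off $\tS$ the zeros of $s$ are the
smooth conics. Since $\cC$ is integral, $s$ vanishes on it.

\emph{Step 1: $ds$ at a general conic.} Let $C$ be general, $H$ a general
hyperplane through its plane $\Pi$, and $X=Y\cap H$. Then $X$ is smooth,
$H^1(\NN_{C/X})=0$ and $\deg\NN_{C/X}=2$. Put $E=E_C$ and $T=T_C$. There is an
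exact sequence
$$
\Ext^1_X(E,E)\lra H^0(T)\otimes\Ext^1_X(E,\OO_X)\lra\Ext^1_X(E,T).
$$
Here $\Ext^1_X(E,\OO_X)=H^0(T^\vee\otimes\det\NN_{C/X})$ and
$\Ext^1_X(E,T)=H^0(\det\NN_{C/X})$. The second arrow is the multiplication
$\CC^2\otimes\CC^2\to S^2\CC^2$, whose kernel is spanned by a tensor of rank 2.
So some $u\in\Ext^1_X(E,E)$ induces an isomorphism
$\Hom(E,\OO_X)\to\Ext^1(E,\OO_X)$. Dually, $u:H^2(E(-2))\to H^3(E(-2))$ is an
isomorphism.

Apply (\ref{proj}) to the first order deformation defined by $u$. It shows that
$d\phi_y(\pr u)$ is invertible for every $y\in Y\setminus H$. By (\ref{phi}),
the linear form $ds(\pr u)$ has no zero on $Y\setminus H$, so it is an equation
of $H$. As $H$ varies, we find that $ds$ maps the 3-dimensional normal space at
$C$ onto $\Pi^\perp$. Thus $ds$ is a generically bijective map of rank 3 bundles
$\NN_{\cC/\tM}\to\cS^\perp\otimes L$.

\emph{Step 2: the determinant of $ds$.} On its family of planes, a family
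(\ref{chart}) has a functorial resolution $0\to U_1(-1)\to U_0\to T\to0$. Its
determinant gives $\xi=c_1(U_0)-c_1(U_1)$. Also
$H^1(T(-2))=U_1\otimes\det\cS$. By (\ref{coh}), $\eta|_\cC=\xi+2g$. Lemma
\ref{conics} now yields
$$
2(L+\xi)|_\cC=(1-m)\Delta,
$$
while $\det ds$ is a nonzero section of $3L-g-\omega_\cC=3(L+\xi)$. Hence $m=1$
and $\det ds$ has no zeros. By Nakayama's lemma, $s$ generates the ideal of
$\cC$ near $\cC$.

\emph{Step 3: there are no other zeros.} Let $D$ be the set of the other zeros.
It is closed, disjoint from $\cC$, and contained in $\tS$. On a fiber of $\pi$
we have $L=\OO(1)$, so the zeros of $s$ there form a linear section. Over a
pair of distinct incident lines, this section is connected and meets $\cC$. So
$\pi(D)$ contains no such pair.

Over the pairs of skew lines, $(*)$ shows that $s$ is a map of rank 2 bundles
\begin{equation}\label{skew}
(\pi_*L|_{\tS})^\vee\lra\langle l_1,l_2\rangle^\perp .
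\end{equation}
It degenerates exactly on $\pi(D)$. If it degenerates somewhere, the preimage
of $\pi(D)$ in $Z\times Z$ contains a prime divisor $D'$. This divisor meets
the incidence locus only inside the diagonal. All components of the incidence
locus have dimension at least 6, and the diagonal has dimension 4. So $D'$
misses the incidence locus, and hence the diagonal. But $H^1(\OO_Z)=0$, so
$\OO(D')=\OO(D_1)\boxtimes\OO(D_2)$ with $D_1,D_2$ effective and not both zero.
This bundle is nontrivial on the diagonal, a contradiction.

So $D$ lies over the diagonal. Suppose that it is nonempty. The closure of the
graph of $p$ is the blowup of $\{s=0\}$, so it has a 9-dimensional divisor over
$D$. By $(*)$, its fibers over $D$ have dimension at most 3. Hence $\dim D\ge6$,
and $D$ meets some quadric $\pi^{-1}(\{l,l\})$ in positive dimension. A linear
section of a quadric is connected if its dimension is positive. This one
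contains $\PP_l\subset\cC$, a contradiction.
\end{proof}

\begin{corollary}
The space $\fG$ is irreducible. Thus every instanton sheaf on a singular
hyperplane section is a limit of bundles from $\fM_Y$.
\end{corollary}

\begin{proof}
The map $(\gamma,p)$ is injective by Theorem \ref{class}. By Theorem
\ref{base}, the closure of the graph of $p$ contains $(P_C,H)$ for every conic
$C$ and every $H\supset C$. As (\ref{skew}) is bijective, it contains
$(\{l_1,l_2\},H)$ for all skew lines $l_1,l_2\subset H$. The remaining points
$(\{l,l\},H)$ are limits of these, since the Fano scheme of $Y\cap H$ has no
isolated point.
\end{proof}

\section{Symplectic compactification of $\fP$}

Let $M_0$ be the blowup of $\oM$ along $\Sigma$. Then $\tM\to M_0$ is small,
and is an isomorphism outside the singular points of $\fP$. The variety $M_0$
is terminal with trivial canonical class, and
\begin{equation}\label{open}
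\fP=M_0\setminus(\tS\cup\cC).
\end{equation}
The data $\eta$, $L$, $s$ descend to $M_0$. All modifications below take place
in the smooth locus and are isomorphisms in codimension one. We keep the same
letters for the transforms of line bundles and sections.

\begin{proposition}\label{first}
The variety $M_1$ obtained from $M_0$ by the Mukai flops in all the $\PP_\Pi$,
$\Pi\subset Y$, is projective. The zero scheme of $s$ on $M_1$ is isomorphic to
$\bB$. The bundle $\eta+3L$ is nef and big on $M_1$, and it has degree 0
exactly on the curves in the fibers of $\bB\to Z$.
\end{proposition}

\begin{proof}
On a curve of $M_0$ not contained in $\cC$, both $\eta$ and $L$ have
nonnegative degree. If $\eta$ has degree 0, the curve lies in a fiber of $\pi$,
where $L$ is ample. On $\cC$ we have $\eta+L\equiv2g$. So $\eta+L$ is nef and
big, and by the base point free theorem it contracts exactly the $\PP_\Pi$.
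These are pairwise disjoint.

The flop \cite{Mu} blows up $\PP_\Pi$ and contracts the exceptional divisor
$I\subset\PP_\Pi\times\PP_\Pi^*$ onto $\PP_\Pi^*$. We have $L|_I=\OO(-1,0)$ and
$\OO(I)|_I=\OO(-1,-1)$. So the transform of $L$ pulls back to $L-I$, and
restricts to $\OO(1)$ on $\PP_\Pi^*$. It is ample on the fibers of the
contraction. Hence $k(\eta+L)+L$ is ample on $M_1$ for $k\gg0$.

Let $s_1,s_2,s_3$ be the values of $s$ on a basis of a complement to $\Pi$ in
$V$. By Theorem \ref{base}, they generate the ideal of $\cC$ near $\PP_\Pi$. By
Lemma \ref{conics}(ii), their differentials are independent at a general point
of $\PP_\Pi$. So on $M_1$ they restrict to three independent linear forms on
$\PP_\Pi^*$. Near $\PP_\Pi^*$ they define a smooth 7-fold, which meets
$\PP_\Pi^*$ transversally in a plane. The other components of $s$ vanish on
this 7-fold off the plane, hence on all of it.

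Thus the zero scheme of $s$ on $M_1$ is smooth and irreducible. By Lemma
\ref{conics}(i), it is isomorphic to $\bB$ outside finitely many planes on both
sides. Under this identification, $2L=2(g_Z-g)$ and $2(\eta+L)=4g$. So the
ample class $2k(\eta+L)+2L$ corresponds to $(4k-2)g+2g_Z$, which is ample on
$\bB$. The two varieties are therefore isomorphic.

Finally, $\eta+3L\equiv2g_Z$ on $\bB$. On a curve not contained in $\bB$, both
$\eta+L$ and $L$ have nonnegative degree. If the first degree is 0, the curve
lies in some $\PP_\Pi^*$, and the second is positive.
\end{proof}

\begin{theorem}\label{main}
Let $Y$ be any smooth cubic fourfold. Then $\fP$ is an open subset of a normal
projective 10-fold $N$ with the following properties.

(i) The map $p$ extends to a flat morphism $N\to\PD$. The Yoneda form $\Lambda$
extends to a symplectic form on the smooth locus of $N$, and all fibers of $p$
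are Lagrangian. Over $U$ we have $N=\bJ^c$.

(ii) The complement $\Theta=N\setminus\fP$ is a $p$-ample prime divisor, and it
lies in the smooth locus of $N$.

(iii) The singular points of $N$ are those of Proposition \ref{local}. So $N$
is smooth if and only if no hyperplane section of $Y$ is a linear determinant.

(iv) The variety $N$ has a small resolution $\tN$, which is a projective
hyperk\"ahler manifold of type OG10. It is obtained from $\tM$ by the Mukai
flops in the $\PP_\Pi$, followed by the Mukai flop in $\bB\to Z$. The last flop
gives a closed embedding $\bF\subset\Theta$ over $\PD$.
\end{theorem}

\begin{proof}
Blow up $\bB$ in $M_1$, with exceptional divisor $D$. On the blowup, $p$ is a
morphism and $p^*\OO(1)=L-D$. The map $ds$ embeds $\NN_{\bB/M_1}$ as a
subbundle of $V^\vee\otimes L$. This subbundle is $\cS^\perp\otimes L$
generically, hence everywhere. So
$$
D=\{(l,\Pi,H)\mid l\in Z,\ l\subset\Pi\subset H\},
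$$
and $p$ sends $(l,\Pi,H)$ to $H$. Forgetting $\Pi$ makes $D$ a $\PP^2$-bundle
over $\bF$. On its fibers, $\OO(D)$ agrees with $L\equiv g_Z-g$ and has degree
$-1$. By the Fujiki--Nakano criterion \cite{FN}, $D$ can be blown down smoothly
onto $\bF$. The result $N$ is the Mukai flop of $M_1$ in $\bB$. The morphism
$p$ descends to $N$, and there $L=p^*\OO(1)$.

The contraction $\kappa$ of $M_1$ defined by $\eta+3L$ also descends to $N$.
Its positive dimensional fibers are finite unions of fibers of $\bF\to Z$, and
$p$ embeds each of these. So $(\kappa,p)$ is finite. Hence $N$ is projective
and $\eta+3L$ is $p$-ample.

Let $\Theta$ be the transform of $\tS$. Its class is
$$
\eta-2L=(\eta+L)-3L=(\eta+3L)-5L ,
$$
so it is $p$-ample. This class has degree $-3$ on the lines of $\PP_\Pi^*$, and
degree $-5$ on the lines in the fibers of $\bF\to Z$. So $\Theta$ contains all
the loci created by the flops, and (\ref{open}) gives $N\setminus\Theta=\fP$.
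This proves (ii) and (iii).

The same flops performed on $\tM$ give a small resolution $\tN\to N$. It is
projective, because the transform of an ample bundle of $\tM$ is ample over
$N$. The symplectic form extends across the flopped loci and stays
nondegenerate, since they have codimension at least 2. It equals $\Lambda$ on
$\fP^\circ$, hence on the whole stable locus of $\fP$. So $\tN$ is a
hyperk\"ahler manifold birational to $\tM$, and it is of type OG10 by
\cite{Hu}. This proves (iv).

The map $p$ is surjective, since $\bF\to\PD$ is. By Matsushita \cite{Ma}, every
component of every fiber of $\tN\to\PD$ is Lagrangian. So $p$ is
equidimensional on the Cohen--Macaulay variety $N$, and hence flat. The open
embedding $\fM_Y\subset\bJ^c$ of \cite[Sect.~5]{MT} gives a birational map
$p^{-1}(U)\dashrightarrow\bJ^c$ over $U$. It is a morphism, because its source
is smooth and abelian varieties contain no rational curves. Both canonical
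classes are trivial on the fibers over $U$, so it is an isomorphism.
\end{proof}

\section{Irreducibility of the fibers}

The divisor $\Theta$ is the union of $\bF$, of $\tS\setminus\cC$, and of the
sets $\PP_\Pi^*\setminus\bB$. On the last sets, $p$ takes values among the
hyperplanes through $\Pi$, by the description of $ds$. Over a pair of skew
lines, (\ref{skew}) shows that $p$ identifies the fiber of $\tS$ with the pencil
of hyperplanes containing them. The next lemma treats incident lines.

\begin{lemma}\label{tangent}
Let $l_1\ne l_2$ be lines of $Y$ meeting at $x$. On
$\pi^{-1}(\{l_1,l_2\})\setminus\cC$, the map $p$ is constant, and its value is
the tangent hyperplane to $Y$ at $x$.
\end{lemma}

\begin{proof}
On this $\PP^1$, the section $s$ is linear and vanishes only at $C=l_1+l_2$. So
$p$ is constant with value $ds(e)$, where $e$ is tangent to the $\PP^1$ at $C$.
By continuity and Lemma \ref{conics}(iii), we may assume that the residual line
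$l$ is general in $Z$.

Let $\PP^3\subset\cC$ be the family of conics residual to $l$. The symplectic
form identifies $\NN_{\cC/\tM}|_{\PP^3}$ with $\Omega_{\PP^3}$ \cite{Mu}. The
map $ds$ identifies it with $\cS^\perp\otimes L|_{\PP^3}=\Omega_{\PP^3}$. The
two identifications are proportional, because $\Omega_{\PP^3}$ is simple. The
vector $e$ spans the kernel of the symplectic form on $\tS$, so it corresponds
to $dt|_{\PP^3}$. Thus $ds(e)$ defines the tangent plane at $C$ to the
discriminant of $\mathrm{Bl}_lY\to\PP^3$. The preimage of this plane in
$\mathrm{Bl}_lY$ is singular at the vertex of the conic. So the corresponding
hyperplane section of $Y$ is singular at $x$.
\end{proof}

A hyperplane section $X$ is $\QQ$-factorial if and only if $b_4(X)=1$, and this
holds if and only if $X$ contains no plane and no cubic scroll \cite{MV}.

\begin{lemma}\label{fano}
If $X$ is $\QQ$-factorial, its Fano scheme $F(X)$ is an irreducible surface.
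\end{lemma}

\begin{proof}
In the Grothendieck ring of varieties we have the Galkin--Shinder relation
\cite[Theorem 5.1]{GS}
$$
[\Sym^2X]=(1+\LL^3)[X]+\LL^2[F(X)]-\LL^3[\Sing X].
$$
Apply the Hodge--Deligne polynomial with both variables equal to $w$. As the
singularities are isolated, $H^5(X,\QQ)=0$. So $X$ gives
$e(w)=w^6+w^4+O(w^3)$, and $\Sym^2X$ gives $\frac12(e(w)^2+e(w^2))$. Hence
$F(X)$ gives $w^4+O(w^3)$. It therefore has dimension 2, and has one component
of that dimension. Being the zero locus of a rank 4 bundle on a 6-fold, it has
no smaller component.
\end{proof}

\begin{proposition}\label{integral}
If $X=Y\cap H$ is $\QQ$-factorial, the fiber $N_H$ of $p$ is an integral
scheme, and it lies in the smooth locus of $N$.
\end{proposition}

\begin{proof}
The cubic $X$ contains no plane, so it is not a cone. It is not determinantal
either, since $E_1$ would be a nonzero class of degree 0 in its torsion free
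class group. So $N$ is smooth along $N_H$. The lines through a singular point
of $X$ form at most a curve. The lines of $X$ cover it, so by Lemma \ref{fano}
a general line $l$ lies in the smooth locus and has trivial normal bundle. For
such $l$, the scheme $F(X)$ is smooth at $l$, and $\PP_l$ is a point.

Consider the pieces of $\Theta_H=\Theta\cap N_H$. The sets
$\PP_\Pi^*\setminus\bB$ contribute nothing, and $\bF$ contributes a surface. By
Lemma \ref{tangent}, distinct incident lines contribute only if they meet in
$\Sing X$. This gives dimension at most 3. In a quadric $\pi^{-1}(\{l,l\})$,
consider the locus where $s$ is proportional to an equation of $H$. The set
$\PP_l$ is cut out of it by one linear equation, so the locus has dimension at
most $\dim\PP_l+1$. As $l$ runs over $F(X)$, this again gives dimension at most
3. The rest of $\Theta_H$ is isomorphic to the open subscheme of skew pairs in
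$\Sym^2F(X)$.

The fiber $N_H$ has pure dimension 5, and $\Theta$ is Cartier and ample on it.
So every component of $N_H$ meets $\Theta$, and all components of the
intersection have dimension at least 4. Hence $\Theta_H$ is irreducible and
generically smooth of dimension 4, and every component of $N_H$ contains it. At
a general point of $\Theta_H$, the tangent space of $N_H$ has dimension at most
5, so $N_H$ is smooth there. Thus $N_H$ is irreducible and generically reduced.
Being a local complete intersection, it is reduced.
\end{proof}

\begin{theorem}\label{irred}
Let $Y$ be any smooth cubic fourfold. Let $N'\to\PD$ be a Lagrangian fibration
of a projective hyperk\"ahler manifold which extends $\bJ\to U$ or
$\bJ^c\to U$. Then $N'_H$ is irreducible if and only if $Y\cap H$ is
$\QQ$-factorial. In particular, all fibers are irreducible if and only if $Y$
contains no plane and no cubic scroll.
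\end{theorem}

\begin{proof}
Take a line on a smooth hyperplane section of $X=Y\cap H$. It lies in the
smooth locus of $X$ and has $H^1(\NN_{l/X})=0$. So $\bF\to\PD$ has a section
over an \'etale neighborhood $B$ of $H$. Since $\bF\subset N$, this section
trivializes the torsor $\bJ^c$. Hence $N'_B$ and $\tN_B$ are birational over
$B$.

Both are smooth varieties, projective over $B$, with trivial canonical bundle.
So they have the same relative canonical divisor on a common resolution. Apply
the change of variables formula \cite{DL} to the arcs with origin in the fibers
over $H$. It shows that $N'_H$ and $\tN_H$ have the same Hodge--Deligne
polynomial. Both have pure dimension 5, so they have the same number of
components. This number is therefore independent of $N'$.

If $X$ is $\QQ$-factorial, the number is 1 by Proposition \ref{integral}. If
not, take for $N'$ a compactification of $\bJ$, which exists by \cite{Sa}. Its
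fiber over $H$ is reducible by Brosnan's theorem \cite{Br}, since
$b_4(X)>b_2(X)$.
\end{proof}

\begin{remark}
The proof of Proposition \ref{compare} goes around the set $W$, and we have not
shown that every stable Pfaffian sheaf on a singular section is Bridgeland
stable. Nor have we computed the number of components of a reducible fiber.
\end{remark}

\end{document}
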